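\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\St}{St}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Polyhedral approximation without geodesic triangulations]
{Polyhedral approximation of length surfaces without geodesic triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos and Romney showed that a length surface can be approximated in
the Gromov--Hausdorff sense by polyhedral surfaces whose areas are controlled
by its Hausdorff $2$-measure. Their proof rests on the Creutz--Romney
decomposition of a length surface into convex geodesic triangles. We give an
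elementary proof that needs only a topological triangulation. The area bound
comes from the definition of Hausdorff measure, a random choice of radii, and
the non-planarity of $K_{3,3}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polyhedral approximation}

Approximation by polyhedra has been a basic tool in the intrinsic geometry of
surfaces since the work of Alexandrov; see \cite{AZ}. Ntalampekos and Romney
\cite{NR} found that it remains useful with no assumption on curvature,
provided that one keeps track of area. From their approximation theorem they
deduced a quasiconformal uniformization theorem for length surfaces, and with
it the theorem of Bonk--Kleiner \cite{BK}.

In this paper we give a simpler proof of the approximation theorem. A
\emph{length surface} is a $2$-manifold, possibly with boundary, whose topology
is induced by a length metric. It is \emph{polyhedral} if it is a locally finite
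gluing of Euclidean polygons along isometries of edges, with the resulting
length metric. A map between metric spaces is an \emph{$\eps$-isometry} if it
changes each distance by less than $\eps$ and has $\eps$-dense image.

\begin{thm}[{\cite[Theorem 1.1]{NR}}]\label{thm:main}
There is an absolute constant $K\ge1$ with the following property. For every
length surface $X$ there are polyhedral surfaces $X_n$ homeomorphic to $X$ and
topological embeddings $f_n\colon X_n\to X$, $n\in\mathbb N$, such that
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $f_n$ is an $\eps_n$-isometry, where $\eps_n\to0$, and
\item $\limsup_{n\to\infty}\HH(f_n^{-1}(A))\le K\HH(A)$ whenever $A\subset X$
is compact.
\end{enumerate}
\end{thm}

The surface need not be compact, complete or orientable, and its measure need
not be locally finite. The proof gives slightly more than is stated. If $\HH$
is locally finite, the maps $f_n$ can be taken to be homeomorphisms. In
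general, the embeddings can be chosen so that
$\HH(f_n^{-1}(A))\le K\HH(A)+1/n$ for all Borel sets $A$.

The proof has three ingredients. The first is a cover of $X$ by small balls
with few triple intersections. We charge three intersecting balls the product
of their two largest radii. If the balls of an efficient cover from the
definition of $\HH$ are enlarged by independent random factors, and those that
get swallowed are discarded, then the expected total charge is at most a
constant times $\HH(X)$. The second ingredient is a coloring of the vertices
of a fine topological triangulation by these balls, with connected color
classes. By planarity, any three colors occur together on at most two
triangles. The third is a way of assigning lengths to the edges so that the
edge graph is almost isometric to $X$, while edges with both ends of one color
are as short as we please.

We then fill each triangle with a polyhedral disk that creates no shortcuts
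and has area at most twice the product of two of its sides. Triangles with a
repeated color contribute almost no area. The area of the others is bounded by
a multiple of the charge.

\subsection{Relation to earlier work}

The proof in \cite{NR} begins with the theorem of Creutz--Romney \cite{CR},
itself the subject of a substantial paper, that a length surface with
polygonal boundary decomposes into small convex geodesic triangles. The
boundary of each triangle is embedded in the plane by a bi-Lipschitz map, and
the Besicovitch inequality bounds the enclosed area. A separate argument makes
$\partial X$ polygonal. The extension to non-length metrics in \cite{NR2},
which we do not treat, follows the same plan. None of these steps is used here.
In exchange, our constant $K$ is larger.

Meier--Wenger \cite{MW} proved a related uniformization theorem using the
finiteness of the Nagata dimension of geodesic surfaces. Building on their
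method, Marti--Soultanis \cite{MS} approximate certain closed metric manifolds
of finite Nagata dimension by Lipschitz manifolds of controlled volume. These
arguments also pass from a cover to a complex, but they need covers of bounded
multiplicity and bounds on local degrees. Georgakopoulos--Vigolo \cite{GV}
construct quasi-isometric triangulations of Riemannian surfaces without convex
triangles; their concern is distance rather than area.

Several ideas below are borrowed. Random radii and the associated weighted
Voronoi regions come from the graph decompositions of Linial--Saks \cite{LS}
and Miller--Peng--Xu \cite{MPX}. Lemma~\ref{lem:random} adapts their
memorylessness argument, with a power law in place of an exponential tail so
that balls of all sizes are treated at once. Nets with summable errors, and the
rerouting of a path between its first and last visits to a set, are used as in
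\cite[Proposition 5.2]{NR}; compare \cite[Proposition 7.5.5]{BBI}. Excluding
shortcuts by a $1$-Lipschitz map to a normed space is familiar from filling
problems \cite{Gro}, and thin collars that reparametrize the boundary of a disk
appear in \cite[Lemma 4.8]{LW}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes terminology. The cover and the coloring are
constructed in Section~\ref{sec:balls}, and the edge lengths in
Section~\ref{sec:lengths}. In Section~\ref{sec:surfaces} we assemble the
surfaces and prove Theorem~\ref{thm:main} when $\HH$ is locally finite, the
case needed for uniformization. That proof, like the one in \cite{NR}, ends by
shrinking a neighborhood of $A$ to $A$, which requires some neighborhood to have
finite measure. Section~\ref{sec:infinite} removes this requirement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric geometry}

Throughout, $(X,d)$ is a length surface with manifold boundary $\partial X$. We
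write $B(x,r)$ for an open ball and $N_r(A)$ for the open $r$-neighborhood of a
set. A ball always comes with a specified center and radius. The implied
constants in $O(\eps)$ are absolute. The measure $\HH$ is defined using the
sums $\frac\pi4\sum_i\diam(A_i)^2$. It vanishes on rectifiable curves. It is
positive on non-empty open subsets of $X$, since these have topological
dimension $2$ \cite[Theorem VII.2]{HW}.

\begin{lemm}\label{lem:exit}
Let $\gamma\colon[0,1]\to X$ be a path covered by a locally finite family of
closed sets. There are distinct members $C_1,\dots,C_m$ of the family and times
$0=t_0<\dots<t_m=1$ such that $\gamma(t_{i-1}),\gamma(t_i)\in C_i$ for each $i$.
\end{lemm}

\begin{proof}
Only finitely many members meet $\gamma$. Given $t_{i-1}<1$, one of them
contains $\gamma(t)$ for a sequence of times decreasing strictly to $t_{i-1}$,
and hence contains $\gamma(t_{i-1})$. Call it $C_i$, and let $t_i$ be the last
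time at which $\gamma$ lies in $C_i$. No set is chosen twice, so the process
stops.
\end{proof}

\subsection{Triangulations and star covers}

A statement holds for \emph{sufficiently fine} families of sets if there is an
open cover of $X$ such that it holds for all families refining that cover. For
example, given a locally finite family of compact sets $A_i$ and numbers
$\eta_i>0$, every member of a sufficiently fine family that meets $A_i$ has
diameter less than $\eta_i$.

Triangulations are topological, simplicial and locally finite; they have no
relation to the metric. By Rad\'o's theorem, $X$ has a triangulation
\cite[Chapter I]{AS}. Every triangulation has a subdivision whose closed vertex
stars refine a given open cover \cite[Theorem 16.4]{Mun}. The \emph{dual cell}
of a vertex is the set of points at which its barycentric coordinate is at
least as large as all the others. Dual cells are compact and path connected,
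they cover the surface, and two of them meet exactly when their vertices are
adjacent.

A \emph{star cover} $\U=\{U_1,U_2,\dots\}$ is the family of open vertex stars
in the barycentric subdivision of a triangulation of $X$. We write
$P_j\subset U_j$ for the corresponding dual cells. Star covers are locally
finite and can be taken arbitrarily fine. Each $U_j$ is homeomorphic to the
plane or the closed half-plane, and $\overline{U_j}$ is a closed disk with
manifold interior $U_j\setminus\partial X$. Sorting barycenters by the
dimension of their simplices splits $\U$ into three families $\U_1,\U_2,\U_3$,
each consisting of disjoint sets. We let $\St(A)$ be the union of the members of
$\U$ that meet $A$, and $\St^k$ the $k$-th iterate of this operation.

\section{Covering the surface by balls}\label{sec:balls}

In this section we find a cover with few triple intersections and use it to
color a triangulation. Fix a star cover $\U$. A family of balls
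$B_u=B(x_u,\rho_u)$ is \emph{$\U$-small} if it is locally finite and each
$B(x_u,3\rho_u)$ lies in a member of $\U$. The \emph{charge} of a set
$A\subset X$ is
\[
\Sigma(A)=\sum_{A\cap B_u\cap B_v\cap B_w\neq\emptyset}\rho_u\rho_v .
\]
The sum runs over three-element sets of indices $\{u,v,w\}$, named so that
$\rho_u\ge\rho_v\ge\rho_w$.

\begin{prop}\label{prop:cover}
Let $E\subset X$ be closed, and let $\nu$ be the restriction of $\HH$ to
$E\cup(X\setminus\partial X)$. There is a $\U$-small family of balls covering
$E$ such that
\[
\Sigma(A)\le 12M\,\nu(\St^5(A))\quad\text{for all }A\subset X,
\qquad\text{where } M=6\cdot162^2 .
\]
\end{prop}

Only the case $E=X$, $\nu=\HH$ is needed before Section~\ref{sec:infinite}.

\subsection{Random radii}

A ball $B_w$ in a family is \emph{redundant} if $\rho_u>d(x_u,x_w)+\rho_w$ for
some $u$. In that case $B_w\subset B_u$, and we set $c_w=0$. Otherwise we set
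$c_w=\sum\rho_u\rho_v$, summing over the two-element sets $\{u,v\}$ not
containing $w$ for which $B_u$ and $B_v$ both meet $B_w$ and
$\rho_u,\rho_v\ge\rho_w$.

\begin{lemm}\label{lem:random}
Consider finitely many points $x_u\in X$ and numbers $r_u>0$. Let the radii
$\rho_u$ be independent random variables with
$\mathbb P(\rho_u>t)=\min\{1,(r_u/t)^3\}$ for $t>0$. Then
$\mathbb E\,c_w\le Mr_w^2$ for each $w$.
\end{lemm}

\begin{proof}
Condition on $\rho_w=s$. For $u\ne w$ put $t_u=d(x_u,x_w)+s$ and
$p_u=\mathbb P(\rho_u>t_u)$, and let $p=\sum_{u\ne w}p_u$. Note that $c_w=0$
unless $\rho_u\le t_u$ for all $u\neq w$. If $u$ occurs in the sum defining
$c_w$, then $\rho_u$ lies in
\[
J_u=[\max\{s,t_u-2s\},\,t_u].
\]
This interval has length at most $2s$ and is contained in $[t_u/3,t_u]$.
Therefore
\[
\mathbb E\bigl[\rho_u\mathbf 1_{J_u}(\rho_u)\bigr]
=\int_{J_u\cap[r_u,\infty)}3(r_u/t)^3\,dt\le 2s\cdot3\cdot27p_u=162\,s\,p_u .
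\]
By independence,
\begin{align*}
\mathbb E[c_w\mid\rho_w=s]
&\le162^2s^2\sum_{\{u,v\}}p_up_v\prod_{z\ne u,v,w}(1-p_z)\\
&\le162^2s^2\cdot\tfrac12p^2e^{2-p}\le2\cdot162^2s^2 .
\end{align*}
The lemma follows because $\mathbb E\rho_w^2=3r_w^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Choose $\delta_j>0$ with $N_{3\delta_j}(P_j)\subset U_j$. Cover the compact set
$E\cap P_j$ by finitely many balls $B(x_u,r_u)$, $u\in I_j$, with $x_u\in P_j$
and $r_u<\delta_j$, the index sets $I_j$ being disjoint. If $\nu(U_j)<\infty$,
we also require that
\begin{equation}\label{eq:efficient}
\sum_{u\in I_j}r_u^2\le2\nu(U_j)\qquad\text{and}\qquad
\sum_{u\in I_j}(r_u/\delta_j)^3\le\frac16 .
\end{equation}
The first inequality can be achieved with arbitrarily small radii, because
$\frac4\pi\HH(E\cap P_j)<2\nu(U_j)$. For small radii it implies the second.

Let the radii $\rho_u$ be independent, each with the law of
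Lemma~\ref{lem:random} conditioned on $\rho_u<\delta_j$, where $u\in I_j$. For
all values $\rho_u\in[r_u,\delta_j)$, the balls $B_u$ cover $E$ and form a
$\U$-small family. Put $c(A)=\sum_{x_w\in A}c_w$.

If $u\in I_j$ and $x_w\notin U_j$, then $d(x_u,x_w)>3\rho_u$, so $B_u$ neither
makes $B_w$ redundant nor occurs in $c_w$. Thus $c_w$ can be computed within
the subfamily indexed by those $I_j$ for which $x_w\in U_j$. There are at most
three such $j$. If $\nu(U_j)<\infty$ for each of them, then by
\eqref{eq:efficient} this subfamily has been conditioned on an event of
probability at least $1/2$, and so $\mathbb E\,c_w\le2Mr_w^2$. Consequently, if
$\nu(\St(A))<\infty$, then
\begin{equation}\label{eq:mean}
\mathbb E\,c(A)\le2M\sum_{U_j\cap A\ne\emptyset}2\nu(U_j)\le12M\,\nu(\St(A)).
\end{equation}
The final bound is trivial if $\nu(\St(A))=\infty$.

To obtain radii that work for all $A$ at once, we fix them in three rounds. In
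round $k$ we fix the radii indexed by $I_j$ for all $U_j\in\U_k$. Let $m_k(A)$
be the expectation of $c(A)$ over the radii that are still free after round
$k$, so that $m_0(A)=\mathbb E\,c(A)$ and $m_3(A)=c(A)$. For $U_j\in\U_k$, the
only radii of round $k$ that affect the bounded quantity $c(U_j)$ are those
indexed by $I_j$. By Fubini's theorem we may choose them so that
$m_k(U_j)\le m_{k-1}(U_j)$. If $x_w$ lies in no member of $\U_k$, then round
$k$ does not affect $c_w$. Hence, if $A'$ is the union of $A$ and the members
of $\U_k$ that meet $A$, then
\[
m_k(A)\le m_k(A')\le m_{k-1}(A')\le m_{k-1}(\St(A)).
\]
With \eqref{eq:mean}, this gives $c(A)\le12M\,\nu(\St^4(A))$ for all $A$.

Finally, discard the redundant balls. The rest still cover $E$, since a ball of
largest radius containing a given point is not redundant. Each term
$\rho_u\rho_v$ of $\Sigma(A)$ is now a term of $c_w$, where $B_w$ meets $A$ and
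hence $x_w\in\St(A)$. Thus $\Sigma(A)\le c(\St(A))$, which proves the
proposition.
\end{proof}

\subsection{Coloring a triangulation}

\begin{lemm}\label{lem:color}
Let $\{B_u\}$ be a $\U$-small family of balls covering $X$. Every triangulation
of $X$ has a subdivision $\mathcal T$ whose vertices can be colored by the
indices $u$ so that
\begin{enumerate}[label=\normalfont(\roman*)]
\item each triangle with a vertex of color $u$ is contained in $B_u$, and
\item any three distinct colors occur together on at most two triangles.
\end{enumerate}
\end{lemm}

\begin{proof}
Take the indices to be positive integers, and put
$\varphi_u=\rho_u-d(x_u,\cdot)$. Let $R_u$ be the set of points $x$ for which
$u$ is the least index maximizing $\varphi_u(x)$. These sets partition $X$. On
$\overline{R_u}$ we have $\varphi_u=\max_v\varphi_v>0$, so $\overline{R_u}$ is
a compact subset of $B_u$. Choose $\eta_u>0$ with
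$N_{4\eta_u}(R_u)\subset B_u$.

Since $\overline{B_u}$ is compact, each $x\in R_u$ is joined to $x_u$ by a
shortest path. For $y$ on this path we have
$\varphi_u(y)=\varphi_u(x)+d(x,y)$, while
$\varphi_v(y)\le\varphi_v(x)+d(x,y)$ for all $v$. So the path lies in $R_u$.

Choose a subdivision $\mathcal T_0$ in which, for each $u$, the triangles
meeting $\overline{B_u}$ have diameter less than $\eta_u$. Join each of the
finitely many vertices of $\mathcal T_0$ in $R_u$ to $x_u$ by a shortest path,
and let $Q_u\subset R_u$ be the union of these paths. The sets $Q_u$ are
compact, connected (possibly empty) and disjoint, and they form a locally
finite family. Subdivide $\mathcal T_0$ to obtain a triangulation $\mathcal T$
in which no closed vertex star meets two of them.

Give the color $u$ to the vertices of all triangles of $\mathcal T$ that meet
$Q_u$. This is unambiguous, each color spans a connected subgraph, and all
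vertices of $\mathcal T_0$ are colored. Next, within each edge of
$\mathcal T_0$, repeatedly give an uncolored vertex the color of a colored
neighbor in that edge, until none is left. Then do the same within each
triangle of $\mathcal T_0$. Each color still spans a connected subgraph. A
triangle of $\mathcal T$ with a vertex of color $u$ lies in the last of a
sequence of at most four consecutively intersecting triangles of
$\mathcal T_0$, the first of which meets $Q_u$. By the choice of $\eta_u$,
this proves (i).

Suppose that three triangles each carry the colors $u,v,w$, where $\rho_u$ is
the largest of the three radii. Take the subgraphs spanned by each of these
colors, and join the barycenter of each of the three triangles to its vertices.
By (i), the resulting graph is embedded in
$B_u\cup B_v\cup B_w\subset B(x_u,3\rho_u)$, so it is planar. Contracting each
color class to a point yields $K_{3,3}$. This contradiction proves (ii).
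\end{proof}

\section{Assigning lengths to edges}\label{sec:lengths}

Here we show that the metric of $X$ can be recovered, up to a small additive
error, on the intersection graph of a fine family of sets. We mark a point in
each set and use the distances between marks as edge lengths. The marks are
placed along almost shortest paths, so that the graph distances are not too
large.

\begin{prop}\label{prop:lengths}
For each $\eps>0$ there is a closed $\eps$-dense set $\Gamma\subset X$ with
$\HH(\Gamma)=0$ and the following property. Let $\mathcal C$ be a sufficiently
fine, locally finite family of non-empty compact path-connected sets, called
cells, whose union is connected and contains $\Gamma$. Let $G$ be the graph on
$\mathcal C$ in which intersecting cells are adjacent. Then the edges of $G$
can be given lengths $0\le\ell(C,C')\le\diam(C\cup C')$ whose path pseudometric
$D$ satisfies
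\[
|D(C,C')-d(x,x')|=O(\eps)\quad\text{for all } C,C'\in\mathcal C,\ x\in C,\
x'\in C'.
\]
\end{prop}

\begin{proof}
\emph{Step 1: The set $\Gamma$.}
Take a star cover with $\diam(U_j)<\eps$ for all $j$ and, if it is infinite,
with $\diam(U_j)\to0$. Identify $U_j$ with $\mathbb C$ or the closed upper
half-plane so that $P_j\subset\{|z|<1\}$. Divide the circle or semicircle
$\sigma_j=\{|z|=3\}$ into finitely many arcs. If they are small enough, the
following holds.
\begin{enumerate}[label=(\alph*)]
\item If each arc, with endpoints $a$ and $b$, is replaced by a path from $a$
to $b$ in $N_{3d(a,b)}(\{a,b\})$, then the resulting curve meets every path
from $P_j$ to $X\setminus U_j$.
\end{enumerate}
Indeed, the new curve then lies in $U_j$, at uniform Euclidean distance less
than $1$ from $\sigma_j$. Together with its mirror image in the half-plane
case, it forms a loop that winds once around the points of $P_j$ and does not
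wind around the points with $|z|=4$.

Let $F$ consist of the division points of all $\sigma_j$, together with a
finite $2^{-j}\eps$-dense subset of $P_i\cap P_j$ for all $i\le j$. Each $U_j$
contains finitely many points of $F$. Enumerate as $\{a_k,b_k\}$,
$k=1,2,\dots$, the pairs of distinct points of $F$ that lie in a common $U_j$.
\begin{enumerate}[label=(\alph*),start=2]
\item Any $a,b\in F$ are joined by a sequence of distinct points
$a=z_0,\dots,z_m=b$ such that each $\{z_{i-1},z_i\}$ is one of these pairs and
$\sum_i d(z_{i-1},z_i)\le d(a,b)+3\eps$.
\end{enumerate}
To see this, apply Lemma~\ref{lem:exit} to the sets $P_j$ and a path $\gamma$
from $a$ to $b$ of length less than $d(a,b)+\eps$. This gives distinct sets
$P_{j_1},\dots,P_{j_m}$. For $0<i<m$, replace $\gamma(t_i)$ by a point of
$F\cap P_{j_i}\cap P_{j_{i+1}}$ within distance $2^{-j_i}\eps$. Then delete any
loops from the sequence.

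Put $\eps_k=\min\{2^{-k}\eps,d(a_k,b_k)\}$, and join $a_k$ to $b_k$ by a path
$\gamma_k$ of length less than $d(a_k,b_k)+\eps_k$. If $a_k,b_k\in U_j$, then
$\gamma_k$ stays within $2\diam(U_j)$ of $U_j$. Since $\diam(U_j)\to0$, these
paths form a locally finite family. Their union $\Gamma$ is therefore closed.
It has measure zero and meets every $U_j$. We require $\mathcal C$ to be so
fine that all cells have diameter less than $\eps$, and those meeting
$\gamma_k$ have diameter less than $\eps_k$. Note that $G$ is connected.

\smallskip\noindent
\emph{Step 2: Marking the cells.}
Apply Lemma~\ref{lem:exit} to $\gamma_k$ and $\mathcal C$. Call the resulting
sequence $C_1,\dots,C_m$ the \emph{$k$-th chain}, and put
$q_k(C_i)=\gamma_k(t_i)\in C_i$. The length of a subpath of $\gamma_k$ exceeds
the distance between its ends by at most $\eps_k$. Hence
\begin{equation}\label{eq:chain}
\sum_{i=r+1}^{s}d(q_k(C_{i-1}),q_k(C_i))\le d(q_k(C_r),q_k(C_s))+\eps_k
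\quad\text{for } r\le s.
\end{equation}

A cell may belong to several chains. Let $p_k(C)=q_l(C)$, where $l\ge k$ is the
least index of a chain containing $C$. If there is no such $l$, let $p_k(C)$ be
a point of $C$ fixed in advance. A \emph{$k$-route} is a finite sequence of
cells in which any two consecutive terms either intersect or belong to a common
chain of index less than $k$. Its length is the sum of the distances between
the marks $p_k$ of consecutive terms. Let $D_k(C,C')$ be the infimal length of
a $k$-route from $C$ to $C'$. We claim that
\begin{equation}\label{eq:step}
D_k\le D_{k+1}+5\eps_k .
\end{equation}
The marks $p_k$ and $p_{k+1}$ differ only on the $k$-th chain, and there by
less than $\eps_k$. So a $(k+1)$-route that avoids this chain is a $k$-route of
the same length. In any other $(k+1)$-route, replace the part between the first
and last visits to the chain by the corresponding part of the chain. The result
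is a $k$-route. The steps entering and leaving the chain each grow by at most
$\eps_k$, and by \eqref{eq:chain} the part between them grows by at most
$3\eps_k$. This proves \eqref{eq:step}, and hence $D_1\le D_k+5\eps$ for all
$k$.

Write $p=p_1$. Then $D_1$ is the path pseudometric of $G$ for the edge lengths
$d(p(C),p(C'))$. Let $\mathcal N$ be the set of cells that intersect a cell of
some chain. We claim that
\begin{equation}\label{eq:upper}
D_1(C,C')\le d(p(C),p(C'))+O(\eps)\quad\text{for }C,C'\in\mathcal N.
\end{equation}
From $C$, step to a cell of a chain, and from there to the first cell of that
chain. This cell contains a point $a\in F$, and all three cells are within
$O(\eps)$ of $a$. Do the same from $C'$, reaching $b\in F$. Now take the
sequence in (b), and list in order the two end cells of the chain of each pair
$\{z_{i-1},z_i\}$. Altogether this gives a $k$-route from $C$ to $C'$, for any
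$k$ exceeding the indices of the chains involved. The pairs are distinct, so
the diameters of the listed cells add up to at most $2\sum_l\eps_l\le2\eps$.
The route therefore has length at most $d(a,b)+O(\eps)$, and \eqref{eq:upper}
follows.

\smallskip\noindent
\emph{Step 3: Shortening the remaining edges.}
The union of the $k$-th chain contains a path from $a_k$ to $b_k$ and lies in
$B(a_k,3d(a_k,b_k))$. The union of the cells along a path in $G$ that avoids
$\mathcal N$ is path connected, misses all chains, and meets some $P_j$. By (a)
it lies in $U_j$. Thus:
\begin{enumerate}[label=(\alph*),start=3]
\item The union of the cells along a path in $G$ avoiding $\mathcal N$ has
diameter less than $\eps$.
\end{enumerate}

Call a cell \emph{remote} if its $D_1$-distance from $\mathcal N$ is at least
$3\eps$. For adjacent cells, put $\ell(C,C')=0$ if both are remote, and
$\ell(C,C')=d(p(C),p(C'))$ otherwise. Then $D\le D_1$. Moreover,
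\begin{equation}\label{eq:lower}
D(C,C')\ge d(p(C),p(C'))\quad\text{for }C,C'\in\mathcal N.
\end{equation}
It suffices to check this bound for the length of a path that meets
$\mathcal N$ only at its two ends. If the path has no remote cell, use the
triangle inequality. Otherwise its length up to the first remote cell is at
least $3\eps$, whereas $d(p(C),p(C'))<3\eps$ by (c).

Finally, let $C$ be any cell. Follow a path in $G$ from $C$ to the first cell
that is not remote; this has length less than $2\eps$. Continue to $\mathcal N$
by a path of length less than $3\eps$, and stop at the first cell
$C^*\in\mathcal N$. Then $D(C,C^*)<5\eps$, and $d(p(C),p(C^*))<2\eps$ by (c).
Together with \eqref{eq:upper} and \eqref{eq:lower}, this proves the
proposition.
\end{proof}

\section{Assembling the polyhedral surfaces}\label{sec:surfaces}

We first fill a single triangle. We then glue the fillings along a colored
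triangulation and deduce Theorem~\ref{thm:main} for surfaces of locally finite
measure.

\subsection{Fillings of triangles}

\begin{lemm}\label{lem:fill}
Let $x,y,z$ be distinct points of a normed space $V$, and put $a=\|y-x\|$ and
$b=\|z-x\|$. There are a polyhedral disk $S$, of area at most $2ab$ and
diameter at most $2(a+b)$, and a $1$-Lipschitz map $\Phi\colon S\to V$, such
that $\partial S$ consists of three arcs that $\Phi$ maps by arc length onto
the segments $[x,y]$, $[y,z]$ and $[z,x]$.
\end{lemm}

\begin{proof}
Let $S_0$ be the Euclidean triangle with vertices $(0,0)$, $(\sqrt2a,0)$,
$(0,\sqrt2b)$. It has area $ab$. The affine map $\Phi$ sending these vertices
to $x,y,z$ is $1$-Lipschitz, because $(|s|+|t|)/\sqrt2\le\sqrt{s^2+t^2}$. We
attach a thin collar to correct the side lengths.

Suppose that a side of $S_0$ of length $L$ is mapped onto a segment of length
$l$. Put $\alpha=l/L\le1$ and $h=a+b\ge l$. On the trapezoid with vertices
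$(0,0)$, $(l,0)$, $(L,h)$, $(0,h)$, consider the function
\[
g(s,t)=\min\{s,\ \alpha s+(1-\alpha)\,l\,(1-t/h)\}.
\]
It is $1$-Lipschitz with values in $[0,l]$. It equals $s$ on the bottom,
$\alpha s$ on the top, $0$ on the left leg, and $l$ on the right leg.

Take an even number $m$ of copies of the trapezoid, scaled by $1/m$. Glue them
in a row along their legs, each the mirror image of the one before, so that the
row begins and ends with a leg of length $h/m$. Attach the top of this strip,
which has length $L$, to the side of $S_0$. Rescaled copies of $g$ extend
$\Phi$ over the strip. The extension is $1$-Lipschitz, is constant on each leg,
and maps the bottom of the strip onto the segment by arc length.

Do this for all three sides with the same $m$, and glue the two end legs at
each corner of $S_0$. The result is a disk $S$. As $m\to\infty$, the area of
the collar and the largest distance from a point of the collar to $S_0$ tend to
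zero. A large $m$ gives the stated bounds.
\end{proof}

\subsection{Gluing the fillings}

By a \emph{subsurface} we mean a connected surface $Y\subset X$ that is a
subcomplex of some triangulation of $X$. Only $Y=X$ is needed before
Section~\ref{sec:infinite}.

\begin{prop}\label{prop:surface}
For each $\eps\in(0,1]$ there is a closed set $\Gamma\subset X$ with
$\HH(\Gamma)=0$ such that the following holds for every sufficiently fine star
cover $\U$. Let $\{B_u\}$ be a $\U$-small family of balls covering $X$, and let
$Y\supset\Gamma$ be a subsurface. Then there are a polyhedral surface $Z$ and a
homeomorphism $f\colon Z\to Y$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $f$ is an $\eps$-isometry from $Z$ to $X$, and
\item $f_*\HH=\mu+\lambda$ for Borel measures $\mu,\lambda$ satisfying
$\lambda(X)<\eps$ and $\mu(A)\le100\,\Sigma(A\cap Y)$ for all Borel sets
$A\subset X$.
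\end{enumerate}
\end{prop}

\begin{proof}
It is enough to obtain the conclusions with $O(\eps)$ in place of $\eps$. Take
$\Gamma$ from Proposition~\ref{prop:lengths}. Let $\U$ be as fine as that
proposition requires, with members of diameter less than $\eps$. Apply
Lemma~\ref{lem:color} to a triangulation in which $Y$ is a subcomplex. From now
on, consider only vertices, edges, triangles and dual cells of $Y$.

For each color $u$ and each component of the subgraph that it spans in $Y$,
form a cell by taking the union of the dual cells of the vertices of the
component. This cell lies in $B_u$. The cells cover $Y$, and two of them meet
exactly when an edge joins the corresponding components.
Proposition~\ref{prop:lengths} provides lengths $\ell$ and a pseudometric $D$.
Write $C_x$ for the cell of a vertex $x$, and set $\ell(C,C)=0$.

Give each edge $e=xy$ the length $\ell(C_x,C_y)+\tau_e$. Here the numbers
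$\tau_e>0$ satisfy $\sum_e\tau_e\le\eps$, and $\tau_e\le\rho_u$ if an end of
$e$ has color $u$. Let $D'$ be the resulting path metric on the vertices. Since
it can be computed using simple paths,
\begin{equation}\label{eq:compare}
D(C_x,C_y)\le D'(x,y)\le D(C_x,C_y)+\eps
\end{equation}
for all vertices $x,y$. If $e=xy$ is an edge whose ends have colors $u$ and
$v$, then
\begin{equation}\label{eq:edges}
D'(x,y)\le3\eps,\qquad D'(x,y)\le5\max\{\rho_u,\rho_v\},\qquad
D'(x,y)\le\tau_e\ \text{ if }u=v.
\end{equation}

Embed the vertex set, with the metric $D'$, isometrically in a normed space $V$
by the Kuratowski embedding. Replace each triangle $xyz$ by the disk of
Lemma~\ref{lem:fill}, naming its vertices as follows. If two vertices have the
same color, call them $x$ and $y$. Otherwise, let $x$ be a vertex whose color
has the smallest radius. The side corresponding to an edge $xy$ has length
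$D'(x,y)$ in each disk that contains it. So the disks glue by arc length to a
polyhedral surface $Z$, and there is a homeomorphism $f\colon Z\to Y$ taking
disks, sides and corners to the corresponding triangles, edges and vertices.

The maps $\Phi$ combine to a $1$-Lipschitz map $Z\to V$, so the distance in $Z$
between two vertices is at least their $D'$-distance. Paths along the sides
give the opposite inequality. Each disk has diameter at most $12\eps$, each
triangle has diameter less than $\eps$, and $Y\supset\Gamma$ is $\eps$-dense.
Thus (i) follows from \eqref{eq:compare} and Proposition~\ref{prop:lengths}.

Let $\mu$ be the restriction of $f_*\HH$ to the triangles with three distinct
colors, and let $\lambda$ be the remainder. By \eqref{eq:edges}, the disk of a
triangle with a repeated color has area at most $6\eps\tau_e$ for one of its
edges $e$. Each edge lies in at most two triangles, so
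$\lambda(X)\le12\eps^2$. The disk of a triangle with distinct colors $u,v,w$,
where $\rho_u\ge\rho_v\ge\rho_w$, has area at most $50\rho_u\rho_v$. By
Lemma~\ref{lem:color}, there are at most two triangles with these colors, and
they lie in $Y\cap B_u\cap B_v\cap B_w$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for locally finite measure}

Let $\eps=1/n$, and take a star cover as in Proposition~\ref{prop:surface}
whose members have diameter less than $1/n$. Apply Proposition~\ref{prop:cover}
with $E=X$, and then Proposition~\ref{prop:surface} with $Y=X$. We obtain a
polyhedral surface $X_n$ and a homeomorphism $f_n\colon X_n\to X$ that is a
$(1/n)$-isometry. With $K_0=1200M$, it satisfies
\[
\HH(f_n^{-1}(A))\le K_0\,\HH(N_{5/n}(A))+1/n
\]
for all Borel sets $A$. If $A$ is compact and $\HH$ is locally finite, the
right-hand side tends to $K_0\HH(A)$. \qed

\section{Surfaces whose measure is not locally finite}\label{sec:infinite}

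In general, a compact set of finite measure may have no neighborhood of finite
measure. To deal with this, we compose $f$ with a homeomorphism of $X$ close to
the identity that moves the area to where $\HH$ is large. Area cannot be moved
onto $\partial X$, so we first arrange that the measure of $\partial X$ does
not enter the estimate. We use two classical results.

\begin{thm}[Oxtoby--Ulam {\cite[Theorem 2]{OU}}]\label{thm:OU}
Let $\omega$ and $\omega'$ be finite Borel measures of equal mass on a closed
disk. Suppose that both vanish on points and on the boundary, and are positive
on non-empty open sets. Then $h_*\omega=\omega'$ for some homeomorphism $h$ of
the disk that fixes the boundary pointwise.
\end{thm}

\begin{thm}[Howroyd \cite{How}]\label{thm:How}
The Hausdorff $2$-measure of a compact metric space is the supremum of the
measures of its compact subsets of finite Hausdorff $2$-measure.
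\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Let $\eps=1/n$, and take $\Gamma$ from Proposition~\ref{prop:surface}. Fix a
star cover $\{U_j'\}$ with dual cells $P_j'$ and $\diam(U_j')<\eps$, and put
$V_j=U_j'\setminus\partial X$. Let $\U$ be a star cover as in
Proposition~\ref{prop:surface}, so fine that $\St^5(P_j')\subset U_j'$ for all
$j$, where $\St$ refers to $\U$.

\smallskip\noindent
\emph{Step 1: Trimming the boundary.}
Take a triangulation in which each triangle has at most one edge in
$\partial X$, for instance a barycentric subdivision. For each triangle
$\Delta$ with such an edge, write the part of the open edge outside $\Gamma$ as
a countable union of non-overlapping closed segments. Regard $\Delta$ as
equilateral, and erect on each segment an isosceles triangle in $\Delta$, so
flat that it misses $\Gamma$ and the other two edges of $\Delta$. Such a
triangle without its two equal sides is a \emph{notch}. The notches are
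disjoint open subsets of $X$. Let $E\supset\Gamma$ be the complement of their
union. All but countably many points of $E\cap\partial X$ lie in $\Gamma$, so
$\HH(E\cap\partial X)=0$.

Cover $E$ by the balls of Proposition~\ref{prop:cover}, and let $W$ be their
union. Form $Y$ by deleting from $X$ the notches that meet $X\setminus W$. Then
$E\subset Y\subset W$. By compactness, only finitely many notches are deleted
from each $\Delta$. What remains of $\Delta$ is a polygon, homeomorphic to
$\Delta$ by a map fixing the other two edges. Hence $Y$ is a subsurface
homeomorphic to $X$.

For each dual cell $P_i$ of $\U$, cover the compact set $P_i\setminus W$ by
finitely many small balls that miss $Y$. Adding these balls gives a $\U$-small
cover of $X$ and does not change $\Sigma(A\cap Y)$ for any $A$.
Proposition~\ref{prop:surface} now provides $Z$, $f$, $\mu$ and $\lambda$, and
Proposition~\ref{prop:cover} gives
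\begin{equation}\label{eq:local}
\mu(P_j')\le K_0\HH(V_j)\quad\text{for all }j.
\end{equation}

\smallskip\noindent
\emph{Step 2: Moving the area.}
The measure $f_*\HH$ is finite on compact sets and vanishes on points and on
$\partial X$. Write $\mu=\sum_j\mu_j$, where $\mu_j$ is a finite measure
concentrated on $P_j'\setminus\partial X\subset V_j$. There is a Borel set
$W_j\subset V_j$ with $\mu_j(X)\le K_0\HH(W_j)<\infty$. Indeed, if
$\HH(V_j)<\infty$, take $W_j=V_j$ and use \eqref{eq:local}. Otherwise, apply
Theorem~\ref{thm:How} to a large compact subset of $V_j$. Let $\mu_j'$ be the
multiple of $\HH|_{W_j}$ with the same mass as $\mu_j$. No point lies in more
than three of the sets $V_j$, so $\sum_j\mu_j'\le3K_0\HH$.

Choose a non-atomic measure $\lambda'\ge\lambda$ that is positive on non-empty
open sets and satisfies $\lambda'(X)\le\eps$. Recall that $\{U_j'\}$ splits into
three families of disjoint sets, and let $\kappa(j)\in\{1,2,3\}$ be the number
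of the family containing $U_j'$. Put
\[
\omega_k=\lambda'+\sum_{\kappa(j)\le k}\mu_j'+\sum_{\kappa(j)>k}\mu_j,
\qquad k=0,1,2,3.
\]
The measures $\omega_{k-1}$ and $\omega_k$ agree outside the disjoint sets
$V_j$ with $\kappa(j)=k$, and they give each of these sets the same finite
mass. Apply Theorem~\ref{thm:OU} to their restrictions to $V_j$, regarded as
measures on the disk $\overline{U_j'}$. By local finiteness, the resulting maps
extend by the identity to a homeomorphism $h_k$ of $X$. It moves points by less
than $\eps$ and satisfies $(h_k)_*\omega_{k-1}=\omega_k$.

Set $X_n=Z$ and $f_n=h_3\circ h_2\circ h_1\circ f$. Then $X_n$ is homeomorphic
to $X$, and $f_n$ is a topological embedding and a $(7/n)$-isometry. Since
$f_*\HH\le\omega_0$, every Borel set $A\subset X$ satisfies
\[
\HH(f_n^{-1}(A))\le\omega_3(A)\le3K_0\HH(A)+1/n .
\]
This proves the theorem with $K=3K_0$.
\end{proof}

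\end{document}
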